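\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rH}{\mathrm{H}}
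\newcommand{\rM}{\mathrm{M}}
\newcommand{\rU}{\mathrm{U}}
\newcommand{\bM}{\overline{\mathrm{M}}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fz}{\mathfrak{z}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Bun}{Bun}
\def\SL{\mathrm{SL}}
\def\GL{\mathrm{GL}}

\begin{document}

\title[Theta functions for principal bundles on del Pezzo surfaces]{Finite generation of the algebra of theta functions for principal bundles on del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simple algebraic group. We prove that moduli spaces of stable $G$-bundles on a del Pezzo surface, with instanton number at least the Coxeter number plus one, have compactifications of Fano type with boundary of codimension at least two. In particular, their Cox rings are finitely generated. For simply connected $G$, we deduce that the algebra of theta functions on a very general blow-up of the plane is finitely generated exactly when at most eight points are blown up. We also find the cone of effective theta classes and identify the model of each big one with a moduli space of bundles on a blow-down of the surface.
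\end{abstract}

\maketitle

\section{Introduction}

This paper carries the birational approach to conformal blocks from curves to surfaces, for groups of every Lie type. Let $G$ be a simple algebraic group with Coxeter number $h$ and dual Coxeter number $h^{\vee}$. The \emph{instanton number} of a $G$-bundle $E$ on a surface is $c_{2}(\ad E)/2h^{\vee}$. Our main result is the following.

\begin{theorem}[Proposition \ref{prop:boundary}, Theorem \ref{thm:Fano}]\label{thm:main}
Let $H$ be an ample divisor on a del Pezzo surface $S$. Let $\rM_{H}$ be a component of the moduli space of $H$-stable $G$-bundles on $S$ with instanton number $c \ge h+1$. Then its normalized Donaldson--Uhlenbeck compactification $\bM_{H}$ is of Fano type, and $\bM_{H} \setminus \rM_{H}$ has codimension at least two. In particular, $\bM_{H}$ has rational singularities and the Cox ring of $\rM_{H}$ is finitely generated.
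\end{theorem}

On a curve, sections of line bundles on the stack of parabolic $G$-bundles are \emph{conformal blocks} (\cite{KNR94, LS97}). Moon and Yoo showed that the algebra they form is finitely generated for $\SL_{r}$ over $\PP^{1}$, by proving that the moduli spaces are of Fano type and hence Mori dream spaces (\cite{MY17}). Finite generation has since been obtained over stable curves in type A (\cite{BG19, MY18}), in type C without marked points (\cite{Wil21}), and for the classical groups (\cite{ZZ26}).

On a surface, the corresponding objects are sections of Donaldson's determinant line bundles. We call them \emph{theta functions}. They were proposed as four-dimensional conformal blocks in \cite{LMNS96}, and the Euler characteristics of these line bundles are the $K$-theoretic Donaldson invariants (\cite{GNY09}). For vector bundles, one can study them on the moduli space of torsion free sheaves, which is unobstructed. In this way Bertram, Martinez and Wang showed that smooth moduli spaces of sheaves on an anticanonically polarized del Pezzo surface are weak Fano (\cite[Proposition 3.3]{BMW14}). This is the closest earlier result to Theorem \ref{thm:main} that we know. For a general group, compactifications were constructed in \cite{Sch02, GS05, BFG06, Bal07}, but they do not come with an unobstructed deformation theory at the boundary. The main task is therefore to control singularities without a local model.

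Suppose now that $G$ is simply connected. Let $\cM$ be a component of the stack of $G$-bundles on a rational surface $S$ with $\rH^{0}(\ad E) = \rH^{2}(\ad E) = 0$. Each $D \in \Pic(S)$ defines a line bundle $\cL(D)$ on $\cM$ (Section \ref{ssec:theta}), and the \emph{algebra of theta functions} is
\[
	\VV(\cM) := \bigoplus_{D \in \Pic(S)} \rH^{0}(\cM, \cL(D)).
\]

\begin{theorem}[Theorem \ref{thm:fingen}, Proposition \ref{prop:nine}]\label{thm:dichotomy}
Let $G$ be simply connected and $c \ge h+1$.
\begin{enumerate}
\item If $S$ is a del Pezzo surface, then $\VV(\cM)$ is finitely generated.
\item Let $S$ be the blow-up of $\PP^{2}$ at $p$ very general points, and suppose that $\cM$ contains the pull-back of a stable bundle on $\PP^{2}$. Then $\VV(\cM)$ is finitely generated if and only if $p \le 8$.
\end{enumerate}
\end{theorem}

We then run Mori's program for the classes $\cL(D)$. It reproduces Mori's program of the surface.

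\begin{theorem}\label{thm:Mori}
Let $G$ be simply connected, $S$ a del Pezzo surface, and $c \ge h+1$.
\begin{enumerate}
\item (Proposition \ref{prop:effective}) Some positive power of $\cL(D)$ has a nonzero section on $\cM$ if and only if $D \in \Eff(S)$.
\item (Proposition \ref{prop:models}) Let $D$ be big, and let $\pi : S \to S'$ be the contraction to the projective model of $D$. Then
\[
	\Proj \bigoplus_{m \ge 0}\rH^{0}(\cM, \cL(mD))
\]
is the normalized Donaldson--Uhlenbeck compactification of a component of the moduli space of $\pi_{*}D$-stable $G$-bundles on $S'$.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Stable $G$-bundles exist when $c$ is large (\cite{Bal07}). For $\SL_{r}$ on $\PP^{2}$ they exist exactly when $c \ge r = h$, so in that case our hypothesis excludes one value of $c$. We do not treat $c < h+1$.
\item Theorem \ref{thm:main} allows any isogeny type. For $G = \mathrm{PGL}_{r}$ it applies to vector bundles with arbitrary first Chern class.
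\end{enumerate}
\end{remark}

Here is the idea of the proof of Theorem \ref{thm:main}. For $H = -K_{S}$, a power of the anticanonical bundle of the moduli stack extends to an ample line bundle on $\bM_{H}$. So we have to bound discrepancies. A divisorial valuation gives a one-parameter degeneration of $G$-bundles, and the adjoint bundle extends to a reflexive sheaf $\cF$ on a threefold. Let $q$ be the length of $\mathcal{E}xt^{1}(\cF, \cO)$. By Grothendieck duality, the relevant bicanonical forms gain a zero of order $q$. The Kodaira--Spencer classes of the family have poles, which could cost $2q$. We show that their polar parts are isotropic for the local duality pairing, so the cost is at most $q$. This is exactly what is needed. The pairing is a local version of Mukai's symplectic form (\cite{Muk84}). The passage from the anticanonical model to the other polarizations follows the plan of \cite{MY17}.

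On a curve, the algebra of conformal blocks is the whole Cox ring. We do not prove the corresponding statement here. It would make Theorem \ref{thm:Mori} a description of all divisor classes.

\begin{conjecture}
For $G$ simply connected, $S$ del Pezzo and $c \gg 0$, the classes $\cL(D)$ span $\Pic(\cM)_{\QQ}$.
\end{conjecture}

\subsection{Organization of the paper}

Section \ref{sec:moduli} collects the known results that we use. Section \ref{sec:boundary} bounds the dimension of the boundary, and Section \ref{sec:unstable} bounds that of the unstable locus. The discrepancy estimate and the finite generation are in Section \ref{sec:Fano}. Section \ref{sec:Mori} proves Theorem \ref{thm:Mori} and the negative part of Theorem \ref{thm:dichotomy}.

\subsection*{Notations and conventions}

The base field is $\CC$. The group $G$ is connected and its Lie algebra $\fg$ is simple. The surface $S$ is smooth, projective and rational, with canonical divisor $K$. It is del Pezzo except in Section \ref{ssec:nine}. Stability always means slope stability. An open set is \emph{big} if its complement has codimension at least two. A normal projective variety $X$ is of \emph{Fano type} if $(X, \Delta)$ is klt and $-(K_{X}+\Delta)$ is ample for some effective $\QQ$-divisor $\Delta$. We do not require $X$ to be $\QQ$-factorial.

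\section{Moduli space of principal bundles}\label{sec:moduli}

\subsection{Principal bundles and their moduli spaces}

Let $E$ be a $G$-bundle on $S$. A \emph{parabolic reduction} of $E$ is a reduction to a proper parabolic subgroup $P$ over a big open subset. The Lie algebra of $P$ and its nilradical define saturated subsheaves $\fn \subset \fp \subset \ad E$. These are reflexive, hence locally free.

\begin{definition}
Let $H$ be an ample divisor. The bundle $E$ is \emph{$H$-(semi)stable} if $c_{1}(\fn)\cdot H \;(\le) < 0$ for every parabolic reduction. The same definition applies to reductive groups.
\end{definition}

The following facts are standard (\cite{RS88, AB01, AAB02, Bal07}).

\begin{theorem}\label{thm:facts}
\begin{enumerate}
\item $E$ is semistable if and only if $\ad E$ is. An unstable $E$ has a \emph{canonical reduction}, for which $\fp$ and $\fn$ are the parts of slope $\ge 0$ and $> 0$ of the Harder--Narasimhan filtration of $\ad E$.
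\item A stable bundle with reductive structure group $L$ has an Einstein--Hermitian connection, and the sections of its adjoint bundle are the center of $\mathrm{Lie}\, L$. If the line bundles given by characters of $L$ have degree zero, then all associated vector bundles are polystable of degree zero.
\item If $E$ is semistable and not stable, it has a parabolic reduction whose Levi bundle extends to a stable bundle $E_{L}$ on $S$, with all characters of degree zero.
\end{enumerate}
\end{theorem}

Fix $c$. Let $\cN_{S}$ be the stack of $G$-bundles on $S$ with instanton number $c$ and $\rH^{0}(\ad E) = \rH^{2}(\ad E) = 0$. It is a smooth Deligne--Mumford stack, possibly non-separated, with tangent spaces $\rH^{1}(\ad E)$ of dimension
\[
	n := 2h^{\vee}c - \dim \fg.
\]
As $K \cdot H < 0$, every $H$-stable bundle with instanton number $c$ belongs to $\cN_{S}$.

Throughout the paper, $\cM$ is a connected component of $\cN_{S}$ and $\cM_{H} \subset \cM$ is its open substack of $H$-stable bundles. If $\cM_{H} \ne \emptyset$, its coarse moduli space $\rM_{H}$ is a normal quasi-projective variety. The $H$-semistable bundles in $\cM$ form a bounded family (\cite{GS05, Bal07}).

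In the next statement, $R$ is either a local ring of a smooth complex curve or $k[[s]]$, with $k \supset \CC$ algebraically closed. Its fraction field is $\KK$.

\begin{theorem}[Semistable reduction, \cite{GS05, Bal07}]\label{thm:reduction}
Let $E$ be an $H$-semistable $G$-bundle on $S_{\KK}$. After a finite extension of $R$, it extends to a $G$-bundle $\cE$ on $S_{R}\setminus Z$ with $H$-semistable special fiber, where $Z$ is a finite set of closed points.
\end{theorem}

We call the reflexive extension $\cF$ of $\ad \cE$ to $S_{R}$ a \emph{semistable model} of $E$. It is flat over $R$, it has projective dimension at most one, and the Killing form gives $\cF \cong \cF^{\vee}$. The trivialization of $\det(\ad \cE)$ extends to $\det \cF$. The special fiber $\cF_{0}$ is torsion free and semistable, and $\cF_{0}^{\vee\vee} = \ad E_{0}$ for a semistable $G$-bundle $E_{0}$ on the whole special fiber.

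\subsection{The algebra of theta functions}\label{ssec:theta}

Let $\cF$ be a flat family of sheaves on $S$ with trivialized determinant. For $u$ in the Grothendieck group of $S$ and $D \in \Pic(S)$, define line bundles on the base by
\[
	\lambda_{\cF}(u) := \det R\Gamma(S, \cF \otimes u), \qquad
	\mu_{\cF}(D) := \lambda_{\cF}(\cO)\otimes \lambda_{\cF}(\cO(D))^{-1}.
\]
The class of a point gives the trivial line bundle, and $[\cO] - [\cO(D)]$ is additive in $D$ modulo that class. Thus $\mu_{\cF}(D)$ is multiplicative in $D$. Similarly, if $W$ is a vector bundle on a smooth curve $C \subset S$, then
\begin{equation}\label{eqn:curve}
	\lambda_{\cF}(W)^{-1} \cong \mu_{\cF}(C)^{\rk W}.
\end{equation}
These isomorphisms can be chosen functorially in $\cF$. For the universal adjoint bundle over $\cM$ we omit the subscript.

Let $G$ be simply connected. For a smooth curve $C$, the group $\Pic(\Bun_{G}(C))$ is infinite cyclic, and the inverse determinant of cohomology of the adjoint bundle is the $2h^{\vee}$-th power of a generator (\cite{KNR94, LS97}). Choose smooth curves $C_{i}$ forming a basis of $\Pic(S)$, let $\cL(C_{i})$ be the pull-back of this generator to $\cM$, and extend multiplicatively. This defines $\cL(D)$ and $\VV(\cM)$. We have $\cL(D)^{2h^{\vee}} \cong \mu(D)$.

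\subsection{The Donaldson--Uhlenbeck compactification}

Let $F$ be an $H$-semistable torsion free sheaf, and let $\mathrm{gr}\, F$ be the graded sheaf of a Jordan--H\"older filtration with torsion free quotients. The \emph{ideal bundle} of $F$ is the pair consisting of the polystable vector bundle $V = (\mathrm{gr}\, F)^{\vee\vee}$ and the zero-cycle of $V/\mathrm{gr}\, F$.

\begin{theorem}[\cite{Li93}, \protect{\cite[Section 8.2]{HL10}}]\label{thm:Li}
Consider $H$-semistable torsion free sheaves with fixed rank and second Chern class, and with trivial determinant. There are a projective scheme $\rU_{H}$, an ample line bundle on it, and an integer $N > 0$ with the following properties.
\begin{enumerate}
\item A flat family $\cF$ of such sheaves over $T$, with trivialized determinant, functorially defines a morphism $T \to \rU_{H}$ and an identification of the pull-back of the ample line bundle with $\mu_{\cF}(H)^{N}$.
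\item Two sheaves define the same point if and only if their ideal bundles agree.
\end{enumerate}
\end{theorem}

Taking adjoint bundles gives a morphism $\rM_{H} \to \rU_{H}$. On a fiber the polystable bundle $\ad E$ is constant. Since $\fg$ is a direct summand of $\mathfrak{gl}(\fg)$, the map $\rH^{1}(\ad E) \to \rH^{1}(\mathcal{E}nd(\ad E))$ is injective. Hence the fibers are finite.

\begin{definition}
The \emph{normalized Donaldson--Uhlenbeck compactification} $\bM_{H}$ is the normalization, in the function field of $\rM_{H}$, of the closure of the image of $\rM_{H}$ in $\rU_{H}$.
\end{definition}

By Zariski's main theorem, $\rM_{H}$ is open in $\bM_{H}$. Let $\cA_{H}$ be the ample line bundle on $\bM_{H}$ pulled back from $\rU_{H}$. It restricts to $\mu(H)^{N}$ on $\cM_{H}$.

\section{The boundary}\label{sec:boundary}

\subsection{Singular points of a degeneration}

We first check that $c_{2}(\ad E)$ can only concentrate in multiples of $2h^{\vee}$. This is the familiar quantization of charge in gauge theory.

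\begin{lemma}\label{lem:charge}
Let $(T, 0)$ be a smooth pointed curve, and let $\cE$ be a $G$-bundle on the complement of a finite subset of $S \times \{0\}$ in $S \times T$. Let $\cF$ be the reflexive extension of $\ad \cE$. Then the length $\ell_{z}$ of $\cF_{0}^{\vee\vee}/\cF_{0}$ at each point $z$ is divisible by $2h^{\vee}$.
\end{lemma}

\begin{proof}
Take a small closed ball $B$ around $z$ and a small disk $T' \subset T$ around $0$. The special fiber of $\cE$ extends over $B$. Trivialize this extension, restrict the trivialization to $\partial B$, and extend it continuously to $\partial B \times T'$. Using a locally free resolution of $\cF$, we obtain a class $[\cF] - [\fg \otimes \cO]$ in the topological $K$-group $K^{0}(B \times T', \partial B \times T') \cong \ZZ$.

Restricted to $0 \in T'$, the class is $\pm\ell_{z}$. Restricted to $t \ne 0$, it is the image of the clutching class of $\cE_{t}$ under $\pi_{3}(G) \to \pi_{3}(\GL(\fg))$. This map $\ZZ \to \ZZ$ is multiplication by the Dynkin index of the adjoint representation, which is $2h^{\vee}$.
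\end{proof}

\subsection{Dimension of the boundary}

Write the Killing form of $\fg$ as $2h^{\vee}(\,,)$. Let $L \ne G$ be a Levi subgroup, with Lie algebra $\fl = \fz \oplus \bigoplus_{j}\fl_{j}$, where $\fz$ is the center and the $\fl_{j}$ are simple. The Killing form of $\fl_{j}$ is $2h_{j}(\,,)|_{\fl_{j}}$ for a rational number $h_{j} > 0$. Let $h_{L}$ be the maximum of $1$ and the $h_{j}$.

\begin{lemma}\label{lem:Levi}
If $c \ge h+1$, then $2(h^{\vee} - h_{L})c - \dim \fg + \dim [\fl, \fl] \ge 3$.
\end{lemma}

\begin{proof}
Let $r$ be the rank of $G$. Then $\dim \fg = r(h+1)$ and $h^{\vee} \ge r+1$. If $h_{L} = 1$, the left side is at least $r(h+1) \ge 3$.

Suppose that $h_{L} = h_{j} > 1$. As $\dim \fl_{j} \ge 3$, we are done when $2(h^{\vee} - h_{j}) \ge r$. This covers the exceptional types: for $G_{2}, F_{4}, E_{6}, E_{7}, E_{8}$ we have $h^{\vee} = 4, 9, 12, 18, 30$ and $h_{j} \le 2, 5, 8, 12, 18$. It also covers a factor $\mathfrak{sl}_{b}$ of a block $\mathfrak{gl}_{b}$, $b \le r$, in $\mathfrak{sp}_{2r}$ (where $h_{j} = b/2$) or in $\mathfrak{so}_{a}$ with $a \ge 7$ (where $h_{j} = b$).

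The remaining inclusions $\fl_{j} \subset \fg$ are $\mathfrak{sl}_{b} \subset \mathfrak{sl}_{a}$, $\mathfrak{sp}_{2b} \subset \mathfrak{sp}_{2a}$ and $\mathfrak{so}_{b} \subset \mathfrak{so}_{a}$. In each case $h^{\vee} - h_{j} = a - b$ and $\dim \fg - \dim \fl_{j} = (a-b)t$, where $t$ is $a+b$, $2a+2b+1$ and $(a+b-1)/2$ respectively. We always have $t \le 2h-1$, so the left side is at least $(a-b)(2c-t) \ge 3$.
\end{proof}

\begin{proposition}\label{prop:boundary}
If $c \ge h+1$, then $\rM_{H}$ is a big open subset of $\bM_{H}$.
\end{proposition}

\begin{proof}
As $\bM_{H} \to \rU_{H}$ is finite, it suffices to count the ideal bundles of boundary points. Approach $x \in \bM_{H}\setminus \rM_{H}$ along a curve in $\rM_{H}$, and take a semistable model $\cF$ with $\cF_{0}^{\vee\vee} = \ad E_{0}$.

If $E_{0}$ is stable, put $L = G$ and $E_{L} = E_{0}$. Otherwise take $E_{L}$ as in Theorem \ref{thm:facts}(3). Conjugation by a cocharacter defining the parabolic subgroup degenerates $E_{0}$ to $E_{L}(G)$ away from finitely many points. Apply Lemma \ref{lem:charge} to this degeneration and to $\cF$. Since $E_{L}(\fg)$ is polystable, the ideal bundle of $x$ has the form
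\[
	(E_{L}(\fg),\; 2h^{\vee}(z_{1} + \cdots + z_{m})),
\]
where $E_{L}(G)$ has instanton number $c - m$. Such pairs lie in countably many families, each of dimension at most $h^{1}(E_{L}(\fl)) + 2m$.

Suppose that $L = G$. If $m = 0$, then $\cF$ is locally free. The $G$-structure then extends over $Z$, because $\GL(\fg)/\mathrm{Ad}\, G$ is affine and finite \'etale covers extend by purity. This would give $x \in \rM_{H}$. So $m \ge 1$, and the codimension is at least $(2h^{\vee}-2)m \ge 2$.

Suppose that $L \ne G$. The orthogonal decomposition of $\fl$ splits the instanton number as $c - m = c_{\fz} + \sum c_{j}$. Here $2h_{j}c_{j} = c_{2}(E_{L}(\fl_{j})) \ge 0$ by Bogomolov's inequality. Also $c_{\fz} = -\frac{1}{2}\sum \xi_{i}^{2}$, where the $\xi_{i} \in \Pic(S)_{\RR}$ come from an orthonormal basis of real characters of $L$. As $\xi_{i}\cdot H = 0$, the Hodge index theorem gives $c_{\fz} \ge 0$. Therefore $c_{2}(E_{L}(\fl)) \le 2h_{L}(c-m)$. We have $h^{0}(E_{L}(\fl)) = \dim \fz$ and $h^{2}(E_{L}(\fl)) = 0$, so by Riemann--Roch
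\[
	h^{1}(E_{L}(\fl)) + 2m \le 2h_{L}(c-m) - \dim [\fl, \fl] + 2m \le 2h_{L}c - \dim [\fl, \fl].
\]
This is at most $n - 3$ by Lemma \ref{lem:Levi}.
\end{proof}

\section{The unstable locus}\label{sec:unstable}

The anticanonical polarization sees every divisor of $\cM$. In this respect it behaves like the dominant weights of \cite{MY17}. The proof is a normal space estimate of the kind introduced in \cite{AB83}. In this section, degrees and stability are taken with respect to $-K$.

\begin{proposition}\label{prop:unstable}
A general member of $\cM$ is stable. A general member of any prime divisor of $\cM$ is semistable.
\end{proposition}

\begin{proof}
Let $Y \subset \cM$ be an integral closed substack whose general member is not stable, and let $E$ be a very general member of $Y$. If $E$ is unstable, take its canonical reduction. Otherwise take a parabolic reduction with $\deg \fn = 0$. It suffices to prove that
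\begin{equation}\label{eqn:codim}
	\mathrm{codim}\, Y \ge 1 + \deg \fn.
\end{equation}

Let $S^{\circ}$ be the big open set where the reduction to $P$ is defined, and let $\nu$ be a nontrivial character of $P$. Its differential gives a map $\fp \to \cO$, surjective on $S^{\circ}$. Let $\fp'$ be the kernel, let $\fn' \subset \ad E$ be the orthogonal complement of $\fp'$, and put $\fq = (\fn')^{\vee} = (\ad E/\fp')^{\vee\vee}$. On $S^{\circ}$ we have $\fp/\fp' \cong \cO \cong \fn'/\fn$. In both the unstable and the semistable case, it follows that all Harder--Narasimhan slopes of $\fp'$ and $\fn'$ are nonnegative. By Serre duality, $\rH^{2}(\fp') = \rH^{2}(\fn') = 0$. Since $\ad E/\fp' \to \fq$ has a cokernel of finite length, the map
\[
	\alpha : \rH^{1}(\ad E) \to \rH^{1}(\fq)
\]
is surjective.

We claim that $\alpha$ kills the tangent space of $Y$. After a generically \'etale base change, the reduction extends to the family parametrized by $Y$. The line bundle associated to $\nu$ does not move, because $\rH^{1}(\cO_{S}) = 0$. So the Kodaira--Spencer class of a tangent vector to $Y$, restricted to $S^{\circ}$, comes from $\rH^{1}(S^{\circ}, \fp')$. Its image in $\rH^{1}(S^{\circ}, \fq)$ is zero. As $\fq$ is locally free, $\rH^{1}(S, \fq) \to \rH^{1}(S^{\circ}, \fq)$ is injective, and the claim follows. Thus $\mathrm{codim}\, Y \ge h^{1}(\fq)$.

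Now $\rH^{0}(\fn') \subset \rH^{0}(\ad E) = 0$, so $\chi(\fn') \le 0$. Riemann--Roch gives $\chi(\fq) = \chi(\fn') - \deg \fn$. Finally $\fq$ has a nonzero section coming from $\fp/\fp'$. Hence $h^{1}(\fq) \ge h^{0}(\fq) - \chi(\fq) \ge 1 + \deg \fn$.
\end{proof}

\section{The moduli space is of Fano type}\label{sec:Fano}

\subsection{Bicanonical forms along a degeneration}

On $\cM$ we have $\omega_{\cM} = \lambda(\cO)$. Serre duality and the Killing form give $\lambda(\cO(K))^{-1} \cong \lambda(\cO)$. Therefore
\begin{equation}\label{eqn:canonical}
	\mu(K) \cong \omega_{\cM}^{2}.
\end{equation}
We study this isomorphism along a degeneration.

Let $k \supset \CC$ be an algebraically closed field with transcendence basis $y_{1}, \dots, y_{n-1}$. Put $R = k[[s]]$ and $\KK = k((s))$. The ring $R$ has derivations $\partial_{i} = \partial/\partial y_{i}$ for $i < n$, acting on coefficients, and $\partial_{n} = \partial/\partial s$. Let $T$ be the free $R$-module they span.

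Let $E$ be an $H$-semistable $\KK$-point of $\cM$ with a semistable model $\cF$ over $R$, and let $\cE$ and $Z$ be as in Theorem \ref{thm:reduction}. Differentiating the transition functions of $\cE$ gives the $R$-linear Kodaira--Spencer map
\[
	\kappa : T \to \rH^{1}(S_{R}\setminus Z, \cF).
\]
There is an exact sequence
\begin{equation}\label{eqn:local}
	\rH^{1}(S_{R}, \cF) \to \rH^{1}(S_{R}\setminus Z, \cF) \to \bigoplus_{z \in Z}\rH^{2}_{z}(\cF).
\end{equation}
Let $q$ be the length of the sheaf $\mathcal{E}xt^{1}(\cF, \cO)$, which is supported on $Z$.

\begin{lemma}\label{lem:isotropic}
The image of $T$ in $\bigoplus_{z}\rH^{2}_{z}(\cF)$ has length at most $q/2$.
\end{lemma}

\begin{proof}
Fix $z \in Z$. Let $A$ be the local ring of $S_{R}$ at $z$, which is regular of dimension three, and let $U$ be its punctured spectrum. Put $Q = \rH^{2}_{z}(\cF) = \rH^{1}(U, \cF)$. Since $A$ has depth three,
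\[
	\Ext^{1}_{A}(\cF_{z}, A) = \rH^{1}(U, \cF^{\vee}) \cong Q.
\]
So $Q$ has length $q_{z}$, the contribution of $z$ to $q$. By local duality, the cup product and the Killing form define a perfect $A$-bilinear pairing
\[
	Q \times Q \to \rH^{2}(U, \cO) = \rH^{3}_{z}(A).
\]

Choose a free resolution $0 \to A^{a} \xrightarrow{\varphi} A^{b} \to \cF_{z} \to 0$. For $\partial \in T$, the matrix $\partial\varphi$ represents a class $e(\partial) \in \Ext^{1}_{A}(\cF_{z}, \cF_{z})$. It describes the first order deformation of $\cF_{z}$ in the direction $\partial$. Hence its restriction to $U$ is, up to sign, the image of $\kappa(\partial)$ under $\ad : \cF|_{U} \to \mathcal{E}nd(\cF|_{U})$. The pairing of $\kappa(\partial)$ and $\kappa(\partial')$ is therefore the trace of the restriction to $U$ of the Yoneda product $e(\partial)e(\partial')$. This product lies in $\Ext^{2}_{A}(\cF_{z}, \cF_{z}) = 0$.

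Thus the $A$-submodule of $Q$ generated by the image of $T$ is isotropic, and its length is at most $q_{z}/2$. Lengths over $A$ and over $R$ agree, since both rings have residue field $k$.
\end{proof}

By \eqref{eqn:canonical}, an element of $\mu_{\cF}(K)\otimes \KK$ is a bicanonical form on $\cM$ at the point $E$. We can evaluate it on $(\kappa(\partial_{1})\wedge \cdots \wedge \kappa(\partial_{n}))^{2}$ and obtain an element of $\KK$.

\begin{proposition}\label{prop:regular}
This evaluation maps the lattice $\mu_{\cF}(K)$ into $R$.
\end{proposition}

\begin{proof}
By Grothendieck duality, $\lambda_{\cF}(\cO(K))^{-1} = \det R\Gamma(R\mathcal{H}om(\cF, \cO))$. There is an exact triangle
\[
	\cF \cong \cF^{\vee} \to R\mathcal{H}om(\cF, \cO) \to \mathcal{E}xt^{1}(\cF, \cO)[-1].
\]
The determinant of a torsion $R$-module of length $q$ is the lattice $s^{-q}R \subset \KK$. Taking the shift into account, we obtain an equality of lattices
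\begin{equation}\label{eqn:gain}
	\mu_{\cF}(K) = s^{q}\lambda_{\cF}(\cO)^{2}.
\end{equation}

The module $\rH^{0}(S_{R}, \cF)$ is torsion free of rank zero, so it vanishes. Since $\cF_{0}$ is semistable of degree zero and $K \cdot H < 0$, we have $\rH^{2}(\cF_{0}) = 0$ and thus $\rH^{2}(S_{R}, \cF) = 0$. Hence $\lambda_{\cF}(\cO)$ is dual to $\det \rH^{1}(S_{R}, \cF)$. Torsion only enlarges the latter lattice. So a generator $\eta$ of $\lambda_{\cF}(\cO)$ takes values in $R$ on wedge products of classes from $\rH^{1}(S_{R}, \cF)$.

By \eqref{eqn:local} and Lemma \ref{lem:isotropic}, there is a sublattice of $T$ of colength at most $q/2$ whose Kodaira--Spencer classes come from $\rH^{1}(S_{R}, \cF)$. Therefore $\eta(\kappa(\partial_{1})\wedge \cdots \wedge \kappa(\partial_{n}))$ has order at least $-q/2$. Now apply \eqref{eqn:gain}.
\end{proof}

\subsection{The anticanonical model}

From now on $c \ge h+1$. By Proposition \ref{prop:unstable}, $\cM_{-K}$ is nonempty. Put $X = \bM_{-K}$ and $\cA = \cA_{-K}$.

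By \eqref{eqn:canonical}, a local generator $\sigma$ of $\cA^{-1}$ gives a rational $2N$-canonical form $\omega_{\sigma}$ on $\cM_{-K}$. Over a dense open subset, $\cM_{-K} \to X$ is an \'etale gerbe, so $\omega_{\sigma}$ is also a rational form on $X$. The divisors $-\frac{1}{2N}\mathrm{div}(\omega_{\sigma})$ glue to a $\QQ$-divisor $\Delta$ on $X$ with
\[
	\cO_{X}(-2N(K_{X}+\Delta)) \cong \cA.
\]
For a divisorial valuation $v$ of $\CC(X)$, the log discrepancy of $(X, \Delta)$ is $a(v) = 1 + \frac{1}{2N}v(\omega_{\sigma})$, where $\sigma$ is a generator at the center of $v$.

Let $Y \subset \cM$ be a prime divisor. An \'etale chart of $\cM$ is generically finite over $X$. So $\ord_{Y}$ restricts on $\CC(X)$ to $e_{Y}v_{Y}$, for a divisorial valuation $v_{Y}$ and an integer $e_{Y} \ge 1$.

\begin{proposition}\label{prop:klt}
The divisor $\Delta$ is effective and $(X, \Delta)$ is klt. Moreover, $a(v_{Y}) = 1/e_{Y}$ for every prime divisor $Y \subset \cM$.
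\end{proposition}

\begin{proof}
By Proposition \ref{prop:unstable}, the universal bundle is $(-K)$-semistable at the generic point of $Y$. By Theorem \ref{thm:Li}, a generator $\sigma$ at the center of $v_{Y}$ pulls back to a generator of $\mu(K)^{N} \cong \omega_{\cM}^{2N}$ at that point. The ramification formula gives $e_{Y}a(v_{Y}) = 1$. By Proposition \ref{prop:boundary}, every prime divisor of $X$ is the image of some $Y$. Its coefficient in $\Delta$ is then $1 - 1/e_{Y} \ge 0$.

Let $v$ be any divisorial valuation. Realize it as a divisor $t = 0$ on a smooth model, with \'etale coordinates $y_{1}, \dots, y_{n-1}, t$. Let $k$ be the algebraic closure of its residue field. Completion gives $\CC(X) \subset k((t))$ with $y_{i} \in k$. After a finite extension $k((s))$, with $t = s^{e}$, this point lifts to $\cM_{-K}$ and has a semistable model $\cF$. The morphism $\Spec k[[s]] \to \rU_{-K}$ defined by $\cF$ lifts to $X$, and the closed point maps to the center of $v$. So a generator $\sigma$ at that center pulls back to a generator of $\mu_{\cF}(K)^{N}$.

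Write $\omega_{\sigma} = f\,(dy_{1}\wedge \cdots \wedge dy_{n-1}\wedge dt)^{2N}$. By Proposition \ref{prop:regular}, $f \cdot (es^{e-1})^{2N} \in k[[s]]$. That is,
\[
	0 \le e\,v(f) + 2N(e-1) = 2N(e\,a(v) - 1).
\]
Hence $a(v) \ge 1/e > 0$.
\end{proof}

\subsection{Finite generation}

The $(-K)$-semistable locus is a big open substack of finite type in $\cM$. So only finitely many prime divisors $Y$ miss $\cM_{-K}$, and only finitely many $v_{Y}$ are exceptional over $X$. Their log discrepancies are at most one. By \cite[Corollary 1.4.3]{BCHM10}, there is a projective birational morphism $\widetilde{X} \to X$, with $\widetilde{X}$ $\QQ$-factorial, that extracts exactly these valuations. The crepant pull-back $\widetilde{\Delta}$ of $\Delta$ is effective. By construction,
\begin{equation}\label{eqn:divisors}
	\text{the prime divisors of $\widetilde{X}$ are exactly the $v_{Y}$,}
\end{equation}
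and each of them arises from finitely many $Y$.

\begin{theorem}\label{thm:Fano}
The variety $\widetilde{X}$ is of Fano type. So is $\bM_{H}$, for every ample $H$ with $\cM_{H} \ne \emptyset$.
\end{theorem}

\begin{proof}
A normal projective variety $X'$ is of Fano type if it has a big boundary $B$ with $(X', B)$ klt and $K_{X'} + B \sim_{\QQ} 0$. Indeed, write $B \sim_{\QQ} B_{1} + B_{2}$ with $B_{1}$ ample and $B_{2}$ effective, and use the boundary $(1-\epsilon)B + \epsilon B_{2}$ for small $\epsilon > 0$.

On $\widetilde{X}$ we get such a $B$ by adding to $\widetilde{\Delta}$ the pull-back of a general effective $\QQ$-divisor equivalent to $-(K_{X}+\Delta)$. By Proposition \ref{prop:boundary}, each prime divisor of $\bM_{H}$ is the image of a prime divisor of $\cM_{H}$. By \eqref{eqn:divisors}, $\widetilde{X} \dashrightarrow \bM_{H}$ is a birational contraction. The push-forward $B_{H}$ of $B$ is big and $K_{\bM_{H}} + B_{H} \sim_{\QQ} 0$. The two pairs are crepant birational, so $(\bM_{H}, B_{H})$ is klt.
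\end{proof}

A $\QQ$-factorial variety of Fano type is a Mori dream space (\cite[Corollary 1.3.2]{BCHM10}), and its Cox ring is finitely generated (\cite{HK00}). Klt singularities are rational. Together with Proposition \ref{prop:boundary} and Kawamata--Viehweg vanishing, this gives the next statement, which completes the proof of Theorem \ref{thm:main}.

\begin{corollary}
A small $\QQ$-factorialization of $\bM_{H}$ is a Mori dream space, and the Cox ring of $\rM_{H}$ is finitely generated. The variety $\bM_{H}$ has rational singularities, and $\rH^{i}(\bM_{H}, \cA_{H}^{m}) = 0$ for $i > 0$ and $m \ge 0$.
\end{corollary}

\begin{theorem}\label{thm:fingen}
For any line bundles $\cL_{1}, \dots, \cL_{b}$ on $\cM$, the algebra
\[
	\bigoplus_{d \in \ZZ^{b}}\rH^{0}(\cM, \cL^{d}), \qquad \cL^{d} := \cL_{1}^{d_{1}}\otimes \cdots \otimes \cL_{b}^{d_{b}},
\]
is finitely generated. In particular, $\VV(\cM)$ is finitely generated when $G$ is simply connected.
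\end{theorem}

\begin{proof}
The $d$ for which $\cL^{d}$ has a nonzero rational section form a subgroup. Passing to a basis of it, we may assume that each $\cL_{i}$ has such a section $\tau_{i}$. Put $\ell_{Y}(d) = \sum_{i} d_{i}\ord_{Y}(\tau_{i})$. Then
\[
	\rH^{0}(\cM, \cL^{d}) = \{f \in \CC(X) \;|\; e_{Y}v_{Y}(f) + \ell_{Y}(d) \ge 0 \text{ for all } Y\}.
\]
Only finitely many of the linear forms $\ell_{Y}$ are nonzero. Let $F_{1}, \dots, F_{u}$ be the prime divisors of $\widetilde{X}$ that correspond to them. The monoid
\[
	\Sigma = \{(d, m) \in \ZZ^{b}\times \ZZ^{u} \;|\; e_{Y}m_{j} \le \ell_{Y}(d) \text{ whenever } v_{Y} = \ord_{F_{j}}\}
\]
is finitely generated. Since $\widetilde{X}$ is a Mori dream space, $\bigoplus_{(d, m) \in \ZZ^{b}\times \ZZ^{u}}\rH^{0}(\widetilde{X}, \sum m_{j}F_{j})$ is finitely generated. So is its subalgebra of degrees in $\Sigma$ (\cite[Section 1.1.2]{ADHL15}). By \eqref{eqn:divisors}, forgetting $m$ maps this subalgebra onto the algebra in the statement.
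\end{proof}

\section{Mori's program for theta classes}\label{sec:Mori}

In this section, $G$ is simply connected and $c \ge h+1$. As $\mu(D)$ is a power of $\cL(D)$, we may work with $\mu(D)$.

\subsection{Restriction to rational curves}

Let $C \subset S$ be a smooth rational curve. By \eqref{eqn:curve} with $W = \cO_{C}(-1)$, the line bundle $\mu(C)$ has a determinantal section $\theta_{C}$. It is nonzero exactly at the bundles that are trivial on $C$.

\begin{lemma}\label{lem:restriction}
If $\rH^{0}(\ad E \otimes \cO(K+C)) = 0$ for some $E \in \cM$, then $\theta_{C} \ne 0$. This holds on any rational surface.
\end{lemma}

\begin{proof}
By Serre duality $\rH^{2}(\ad E(-C)) = 0$, so $\cM \to \Bun_{G}(C)$ is smooth at $E$. The trivial bundle is open and dense in $\Bun_{G}(C)$.
\end{proof}

Let $\pi : S \to S'$ contract disjoint $(-1)$-curves $C_{i}$. A bundle that is trivial on $C_{i}$ is trivial on its formal neighborhood, because $\rH^{1}(\cO_{\PP^{1}}(j)) = 0$ for $j > 0$. Also $\pi^{*}$ preserves cohomology. Thus $\pi^{*}$ identifies $\cN_{S'}$ with the open substack of $\cN_{S}$ where all $\theta_{C_{i}}$ are nonzero. If this substack meets $\cM$, the intersection is a component $\cM'$ of $\cN_{S'}$, and we say that $\cM$ \emph{descends} to $\cM'$. The restriction of $\mu(D)$ to $\cM'$ is $\mu(\pi_{*}D)$.

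We use the following description of the cones of a del Pezzo surface. The nef cone is spanned by the pull-backs of lines under birational morphisms to $\PP^{2}$ and by the fibers of conic bundles. Each conic bundle factors through a ruling of $\PP^{1}\times \PP^{1}$ or $\mathbb{F}_{1}$. We call these generators \emph{extremal classes}. Together with the $(-1)$-curves, they span $\Eff(S)$.

\begin{lemma}\label{lem:descent}
A general member of $\cM$ is trivial on every $(-1)$-curve, and on a general curve in each extremal class. It is $H$-stable for every ample $H$.
\end{lemma}

\begin{proof}
Let $E \in \cM$ be $(-K)$-stable, and let $C$ be a $(-1)$-curve. We have $(K+C)\cdot(-K) = 1 - K^{2}$. If this is negative, Lemma \ref{lem:restriction} applies because $\ad E$ is semistable.

Let $K^{2} = 1$. A nonzero section of $\ad E \otimes \cO(K+C)$ would make the degree zero line bundle $\cO(-K-C)$ a parallel summand of $\ad E$ for the Einstein--Hermitian connection. The holonomy group is connected, as $S$ is simply connected. Its Lie algebra is reductive, and its center gives sections of $\ad E$, so it is semisimple. It then acts trivially on the parallel line, contradicting $\rH^{0}(\ad E) = 0$. So Lemma \ref{lem:restriction} applies again.

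Hence $\cM$ descends along every birational morphism to $\PP^{2}$, $\PP^{1}\times \PP^{1}$ or $\mathbb{F}_{1}$. On these surfaces a line or a ruling $C$ satisfies $(K+C)\cdot(-K) < 0$. Proposition \ref{prop:unstable} and Lemma \ref{lem:restriction} give the assertion on extremal classes.

Finally, take a parabolic reduction of a general $E$. By what we have shown, $c_{1}(\fn)\cdot C \le 0$ for every extremal class $C$. An ample $H$ is a combination of all the extremal classes with positive coefficients. So $c_{1}(\fn)\cdot H \ge 0$ forces $c_{1}(\fn) = 0$, which contradicts $(-K)$-stability.
\end{proof}

\subsection{Birational models}

The Zariski decomposition of a big divisor on $S$ has the form
\[
	D = \pi^{*}H + \sum a_{i}C_{i}.
\]
Here $\pi : S \to S'$ contracts disjoint $(-1)$-curves $C_{i}$, the $a_{i}$ are nonnegative integers, and $H = \pi_{*}D$ is ample on the del Pezzo surface $S'$. By Lemma \ref{lem:descent}, $\cM$ descends to a component $\cM'$, and $\cM'_{H} \ne \emptyset$. Let $\bM'_{H}$ be the corresponding compactification.

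\begin{proposition}\label{prop:models}
For every $m \ge 0$, restriction gives an isomorphism
\[
	\rH^{0}(\cM, \mu(D)^{mN}) \cong \rH^{0}(\bM'_{H}, \cA_{H}^{m}).
\]
Hence $\Proj \bigoplus_{m \ge 0}\rH^{0}(\cM, \cL(mD)) \cong \bM'_{H}$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:boundary}, the right side is $\rH^{0}(\cM'_{H}, \mu(H)^{mN})$, and restriction to it is injective. We show that each of its elements $\sigma$ extends to a section of $\mu(\pi^{*}H)^{mN}$ on $\cM$. Multiplying by $\prod \theta_{C_{i}}^{a_{i}mN}$ then proves surjectivity.

It suffices to check regularity along each prime divisor $Y \subset \cM$. Complete an \'etale chart at the generic point of $Y$ and extend scalars. We obtain a $G$-bundle $\cE$ on $S_{R}$, with $R = k[[s]]$, whose generic fiber is the pull-back of an $H$-stable bundle on $S'_{\KK}$. After a finite extension, let $\cF$ be a semistable model of the latter on $S'_{R}$. The line $\mu(H)_{\KK}$ contains two lattices, $\mu_{\cF}(H)$ and $\mu_{\ad \cE}(\pi^{*}H)$. By Theorem \ref{thm:Li}, $\sigma \in \mu_{\cF}(H)^{mN}$. So it is enough to prove that the first lattice is contained in the second.

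By the Mehta--Ramanathan theorem (\cite[Section 7.2]{HL10}), $\cF_{0}$ restricts to a semistable vector bundle on a general curve $C \in |aH|$ over $k$, for a suitable $a > 0$. We may assume that $C$ misses the points $\pi(C_{i})$. By \cite{Fal93}, there is a vector bundle $W \ne 0$ on $C$ with $\rH^{*}(\cF_{0}\otimes W) = 0$. By \eqref{eqn:curve}, its determinantal section is an element of $\mu(H)_{\KK}^{a \rk W}$. It generates the corresponding power of the first lattice. It belongs to that power of the second lattice, because it is also the determinantal section of $\ad \cE \otimes \pi^{*}W$. This proves the inclusion.
\end{proof}

\subsection{Effective cone}

\begin{lemma}\label{lem:ruling}
Let $S$ be $\PP^{1}\times \PP^{1}$ or $\mathbb{F}_{1}$, and let $f$ be the class of a ruling. Then $h^{0}(\cM, \mu(f)^{m}) = O(m^{c})$, and $c < n$.
\end{lemma}

\begin{proof}
We have $(2h^{\vee}-1)c > \rk G \cdot (h+1) = \dim \fg$, so $c < n$.

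Choose an ample $H$ so close to the ray of $f$ that every $H$-semistable vector bundle of rank $\dim \fg$ with $c_{1} = 0$ and $c_{2} \le 2h^{\vee}c$ is semistable, hence trivial, on a general fiber (\cite[Section 5.3]{HL10}). Write $f_{t}$, $t \in \PP^{1}$, for the fibers. A fixed power of the sections $\theta_{f_{t}}$ descends to $\rM_{H}$. The closures of their zero divisors are linearly equivalent Weil divisors $\Theta_{t}$ on $\bM_{H}$.

We claim that the $\Theta_{t}$ have no common point. Let $x \in \bM_{H}$ have ideal bundle $(V, \zeta)$. Choose $t$ such that $V$ is trivial on $f_{t}$ and $\zeta$ misses $f_{t}$. If $x \in \Theta_{t}$, approach $x$ along a curve in $\Theta_{t}\cap \rM_{H}$ and take a semistable model $\cF$. Near $f_{t}$, the sheaf $\cF_{0}$ is an iterated extension of summands of $V$, so it is trivial on $f_{t}$. Then so is the generic fiber of $\cF$, a contradiction.

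Thus the $\Theta_{t}$ are Cartier and define a morphism $\psi$ from $\bM_{H}$ to a projective space. It suffices to show that its image has dimension at most $c$. For $E \in \cM_{H}$, the function $t \mapsto \theta_{f_{t}}(E)$ is a section of a line bundle on $\PP^{1}$, whose degree is $c_{2}(\ad E) = 2h^{\vee}c$ by Riemann--Roch. Its divisor determines $\psi(E)$. On $\Bun_{G}(\PP^{1})$, each positive power of the generator of the Picard group has a one-dimensional space of sections (\cite{KNR94, LS97}). So the determinantal section is a $2h^{\vee}$-th power there. Hence our divisor is $2h^{\vee}$ times an effective divisor of degree $c$ on $\PP^{1}$.
\end{proof}

\begin{proposition}\label{prop:effective}
Some positive power of $\mu(D)$ has a nonzero section on $\cM$ if and only if $D \in \Eff(S)$.
\end{proposition}

\begin{proof}
If $D \in \Eff(S)$, a product of the sections $\theta_{C}$ from Lemma \ref{lem:descent} will do.

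Conversely, suppose that a power of $\mu(D)$ has a nonzero section. We must show that $D \cdot C \ge 0$ for every extremal class $C$. By descent, we may assume that $S$ is $\PP^{2}$, $\PP^{1}\times \PP^{1}$ or $\mathbb{F}_{1}$, and that $C$ is a line or a ruling. Suppose that $D \cdot C < 0$. Then $jC - D$ is big, with $j = 0$ for a line and $j \gg 0$ for a ruling. By Proposition \ref{prop:models},
\[
	h^{0}(\cM, \mu(jC)^{m}) \ge h^{0}(\cM, \mu(jC - D)^{m}) \ge \epsilon m^{n}
\]
for some $\epsilon > 0$ and all sufficiently divisible $m$. For a ruling this contradicts Lemma \ref{lem:ruling}. For a line it contradicts $\rH^{0}(\cM, \cO) = \CC$, which follows from Proposition \ref{prop:boundary}.
\end{proof}

\subsection{Nine or more points}\label{ssec:nine}

We finish the proof of Theorem \ref{thm:dichotomy}. As in Mukai's work on Hilbert's fourteenth problem (\cite{Muk04}), the obstruction is an infinite orbit of exceptional divisors under Cremona transformations.

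\begin{proposition}\label{prop:nine}
Let $S$ be the blow-up of $\PP^{2}$ at $p \ge 9$ very general points, and let $\cM$ be a component of $\cN_{S}$ that descends to $\PP^{2}$. Then $\VV(\cM)$ is not finitely generated.
\end{proposition}

\begin{proof}
Consider the morphisms $S \to \PP^{2}$ obtained from the given one by successive quadratic transformations centered at three of the blown-up points. Each has a line class $\ell$ and contracts $p$ disjoint $(-1)$-curves $C_{1}, \dots, C_{p}$. Infinitely many curves occur in this way (\cite{Nag60}).

We claim that $\cM$ descends along all of these morphisms. Suppose that it descends along one. By Lemma \ref{lem:descent} for $\PP^{2}$, a general $E \in \cM$ is trivial on a general member of $|\ell|$. For the curve $C$ of class $\ell - C_{i} - C_{j}$ we have $(K+C)\cdot \ell = -2$. So $\rH^{0}(\ad E \otimes \cO(K+C)) = 0$, and $\theta_{C} \ne 0$ by Lemma \ref{lem:restriction}. Thus $\cM$ descends after one more quadratic transformation, which proves the claim.

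Let $\Gamma \subset \Pic(S)_{\RR}$ be the cone spanned by the degrees of the nonzero homogeneous elements of $\VV(\cM)$. It contains all the exceptional curves above. By Proposition \ref{prop:effective} for $\PP^{2}$, all the line classes are nonnegative on $\Gamma$.

Fix one exceptional curve, say $C_{p}$. Quadratic transformations centered at the other $p-1$ points produce line classes that span $C_{p}^{\perp}$. The face of $\Gamma$ on which these classes vanish lies in $\RR C_{p}$. It does not contain $-C_{p}$, as some line class is positive on $C_{p}$. So $C_{p}$ spans an extremal ray, and $\Gamma$ has infinitely many extremal rays. The cone of degrees of a finitely generated graded algebra is polyhedral, so $\VV(\cM)$ is not finitely generated.
\end{proof}

\end{document}
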